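\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bA}{\mathbf A}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Reg}{Reg}

\begin{document}

\title{Hironaka resolution by test valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

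\begin{abstract}
We prove canonical principalization and desingularization in characteristic zero, using ordinary blow-ups of smooth centers. The invariant is modelled on that of Bierstone and Milman. We show that it can be read from a set of valuations on one complete local ring. This makes it independent of all choices, and leaves only a single blow-up to be examined.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\addtocounter{section}{-1}

\section{Introduction}

This paper contains a self-contained proof of Hironaka's theorems \cite{Hi} in the canonical form stated by W{\l}odarczyk \cite{Wl}. The classical strategy is to lower the dimension by passing to a hypersurface of maximal contact. That hypersurface is local and not unique, and much of the work goes into showing that the choice does not matter.

Villamayor \cite{Vi} and Bierstone--Milman \cite{BM1,BM2} do this by comparing ideals along all sequences of test transformations and recovering the invariant from specially built sequences (Hironaka's trick). W{\l}odarczyk \cite{Wl} and Koll\'ar \cite{Ko} enlarge the ideal until any two hypersurfaces become \'etale equivalent. They then follow this equivalence through sequences of blow-ups and patch the local sequences. Encinas--Hauser \cite{EH} work with one blow-up at a time. They carry two strings of stratified divisors, each with its transformation rule, and use hypersurfaces that maximize the order of a coefficient ideal.

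We replace these constructions by two observations.
\begin{enumerate}
\item Call a valuation a \emph{test valuation} if logarithmic derivations lower it by at most $1$. The test valuations with $v(\cI)\geq\mu$ determine every number that the algorithm extracts from a marked ideal $(\cI,\mu)$. A test valuation on a hypersurface $x=0$ extends to the ambient space by $v(x)=1$. Comparing two such extensions takes a few lines, and shows that the choice of hypersurface is immaterial.
\item The history of the process can be recorded by labelling each exceptional divisor, once and for all, with the value of the invariant on the center that produced it.
\end{enumerate}

The core of the proof then consists of two inductions on the dimension. Proposition \ref{p:inv} shows that the invariant is well defined, and involves no blow-up. Proposition \ref{p:drop} shows that it is semicontinuous and drops, and involves one. There are no test sequences, homogenized ideals, \'etale neighborhoods or local resolutions of marked ideals to be patched. Test valuations make no reference to the ground field, so no Galois descent is needed. The same invariant gives the Bravo--Villamayor strengthening \cite{BV}.

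The contribution is the proof rather than the algorithm. Marked ideals, maximal contact, and coefficient and companion ideals come from Hironaka, Giraud \cite{Gi} and Villamayor. The shape of the invariant and the use of logarithmic derivatives follow \cite{BM1,BM2}. Storing the history in the resolution datum is the idea of \cite{EH}. Our Comparison Lemma is a valuative counterpart of the formal automorphism lemma of \cite{Wl}. Test valuations may be viewed as dual to the differential and integral closure of a Rees algebra \cite{EV2,BGV}, and are related to Schober's polyhedral description of the invariant \cite{Sch}. Valuations and a pointwise invariant also appear in resolution by weighted blow-ups \cite{ATW,McQ,Br}, whose economy was our model. Those algorithms produce stacks, and do not give the sequences of smooth blow-ups required below.

\section{Formulation of the main theorems}

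Fix a field $K$ of characteristic zero. A \emph{variety} is a reduced separated scheme of finite type over $K$. An \emph{ambient variety} is a smooth variety of pure dimension. Points are closed points. We consider sequences
\begin{equation}\label{e:seq}
X=X_0\longleftarrow X_1\longleftarrow\cdots\longleftarrow X_r
\end{equation}
of blow-ups of smooth centers $Z_j\subset X_j$, and write $\sigma^j:X_j\to X$ for the composite and $E_j$ for its exceptional divisor. As usual, a center of codimension one counts as the exceptional divisor of its blow-up. The sequence has \emph{simple normal crossings} (snc) if each $E_j$ is an snc divisor and each $Z_j$ has snc with $E_j$.

A rule that assigns such a sequence to an ideal sheaf $\cI$ on an ambient variety $X$ is \emph{canonical} if it has the following properties.
\begin{enumerate}
\item[(C1)] For a smooth morphism $\phi:X^*\to X$, the sequence of $\phi^*\cI$ is the pull-back of the sequence of $\cI$, with empty centers omitted.
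\item[(C2)] Let $X\subset X^+$ be a closed embedding of ambient varieties and $\cI^+\subset\cO_{X^+}$ the preimage of $\cI$. Then the centers for $\cI^+$ lie on the strict transforms of $X$ and are the centers for $\cI$.
\item[(C3)] Every isomorphism of schemes, $K$-linear or not, that matches two ideals lifts to their sequences.
\end{enumerate}
By (C3), the action of any abstract group preserving $\cI$ lifts. For an algebraic group $G$, apply (C1) to the action and to the projection $G\times X\to X$.

\begin{maintheorem}[Principalization]\label{t:1}
Let $\cI$ be an ideal sheaf on an ambient variety $X$, nonzero on each component. There is a canonical snc sequence \eqref{e:seq} such that $\sigma^{r*}\cI$ is the ideal of an effective divisor supported on $E_r$.
\end{maintheorem}

\begin{maintheorem}[Embedded desingularization]\label{t:2}
Let $Y$ be a closed subvariety of an ambient variety $X$. There is a canonical snc sequence \eqref{e:seq} such that
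\begin{enumerate}
\item no center meets the preimage of the smooth locus $\Reg(Y)$;
\item the strict transform $\widetilde Y\subset X_r$ is smooth and has snc with $E_r$;
\item $\sigma^{r*}\cI_Y$ is the product of $\cI_{\widetilde Y}$ and the ideal of an effective divisor supported on $E_r$.
\end{enumerate}
\end{maintheorem}

\begin{maintheorem}[Desingularization]\label{t:3}
To each variety $Y$ one can assign a smooth variety $\widetilde Y$ and a proper birational morphism $\widetilde Y\to Y$ that is an isomorphism over $\Reg(Y)$. For a smooth morphism $Y^*\to Y$ we have $\widetilde{Y^*}=Y^*\times_Y\widetilde Y$. All isomorphisms and group actions lift, whether or not they preserve $K$.
\end{maintheorem}

\section{Preliminaries}

\subsection{Marked ideals and their transforms}

A \emph{boundary} on an ambient variety $X$ is a finite family $E=(D_i)$ of smooth divisors, indexed by natural numbers, such that at each point $p$ the equations $z_i$ of the members through $p$ are part of a regular system of parameters.

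\emph{Coordinates} at $p$ are functions $x_1,\dots,x_n$ that include the $z_i$ and whose differentials form a basis of $\Omega_{X/K}$ at $p$. They remain coordinates at nearby points. Replacing $x_l$ by $P_l(x_l)$, where $P_l$ is the minimal polynomial of $x_l(p)$ over $K$, makes them vanish at $p$. Then $\widehat\cO_{X,p}=\kappa[[x_1,\dots,x_n]]$, with $\kappa$ the residue field. If a coordinate $x$ already vanishes at $p$, this replacement changes neither $x$ nor $\partial_x=\partial/\partial x$.

A smooth subvariety $Z$ \emph{has snc with} $E$ if it is locally defined by some of the coordinates. Equivalently, at each $p\in Z$, those $z_i$ that do not vanish on the germ of $Z$ restrict to part of a regular system of parameters of $Z$. If moreover no $z_i$ vanishes on any such germ, $Z$ is \emph{transversal} to $E$.

Let $\sigma:X'\to X$ be the blow-up of a center $Z$ having snc with $E$, and let $p'$ lie over $p\in Z$. One of the coordinates defining $Z$ is an equation of the exceptional divisor at $p'$. We always denote it by $e$. Dividing the other coordinates defining $Z$ by $e$, and keeping the rest, gives coordinates at $p'$. Hence the strict transforms of the $D_i$ and the exceptional divisor form a boundary $E'$. The strict transforms keep their indices, and the exceptional divisor receives a larger one.

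\begin{definition}[Hironaka, Villamayor; see \cite{Wl}]
A \emph{marked ideal} is a quadruple $(X,\cI,E,\mu)$, where $\cI$ is an ideal sheaf, possibly zero, $E$ is a boundary, and $\mu\geq1$ is an integer. Its \emph{support} is
\[
\supp(\cI,\mu)=\{p\mid \ord_p\cI\geq\mu\}.
\]
If $Z$ lies in the support and has snc with $E$, the \emph{transform} under the blow-up of $Z$ is $(X',\,e^{-\mu}\sigma^*\cI,\,E',\mu)$.
\end{definition}

The support is the common zero set of the derivatives of order $<\mu$ of sections of $\cI$. So it is closed, and $\cI\subset\cI_Z^\mu$, which shows that the transform is an ideal.

\subsection{Hypersurfaces of maximal contact}

A derivation $\partial$ is \emph{logarithmic} for a boundary $F$ if $\partial z\in(z)$ for the equation $z$ of each member of $F$. Let $\cD_F\cN$ be the ideal generated by an ideal $\cN$ and its images under logarithmic $K$-derivations. We write $\fm$ for the maximal ideal at $p$, and $\mathfrak z$ for the ideal generated by the equations of the members of $F$ through $p$.

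\begin{definition}[Giraud, Bierstone--Milman]
Let $\ord_p\cN=b$ with $1\leq b<\infty$. A \emph{tangent direction} of $(\cN,F)$ at $p$ is a germ $x\in\cD_F^{b-1}\cN$ such that $\partial x$ is a unit for some logarithmic $K$-derivation $\partial$.
\end{definition}

Such an $x$ lies in $\fm$ but not in $\fm^2+\mathfrak z$, so $V(x)$ is smooth and transversal to $F$ near $p$. It is also a tangent direction at all nearby points where $\cN$ has order $b$.

\begin{lemma}\label{l:exist}
A tangent direction exists if and only if $\cN\not\subset\fm^{b+1}+\mathfrak z$. In particular, it exists if no member of $F$ passes through $p$.
\end{lemma}

\begin{proof}
Logarithmic derivations map $\fm^{j+1}+\mathfrak z$ into $\fm^j+\mathfrak z$, so the condition is necessary. If it holds, the expansion of some $g\in\cN$ contains a monomial of degree $b$ that involves no boundary coordinate. Differentiate $g$ with respect to $b-1$ of the factors of this monomial.
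\end{proof}

\begin{lemma}[Giraud]\label{l:gir}
Let $Z$ have snc with $F$, and let $\cN$ have order $b$ at every point of $Z$. Let $x$ be a tangent direction at $p\in Z$, let $p'$ lie over $p$, and put $\cN'=e^{-b}\sigma^*\cN$. Then $\ord_{p'}\cN'\leq b$. If equality holds, $x/e$ is a tangent direction of $(\cN',F')$ at $p'$.
\end{lemma}

\begin{proof}
Let $\partial$ be a logarithmic $K$-derivation at $p$, and put $\delta=e\partial$. The formulas
\[
\delta y=e\,\partial y,\qquad \delta(y/e)=\partial y-(y/e)\,\partial e,
\]
applied to the coordinates, show that $\delta$ is regular at $p'$ and logarithmic for $F'$. If $h=e^{c}h'$, then $e^{1-c}h=eh'$ and $e^{1-c}\partial h=\delta h'+c(\partial e)h'$. By induction on $j$,
\[
e^{j-b}\sigma^*(\cD_F^j\cN)\subset\cD_{F'}^j\cN'\qquad(0\leq j\leq b).
\]
For $j=b$ the left side is the unit ideal, so $\ord_{p'}\cN'\leq b$. For $j=b-1$ we get $x/e\in\cD_{F'}^{b-1}\cN'$. If the order is $b$, then $x/e$ vanishes at $p'$, so $\delta(x/e)$ is a unit whenever $\partial x$ is.
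\end{proof}

\subsection{Coefficient ideals}

\begin{definition}[Hironaka, Bierstone--Milman]
Let $(X,\cJ,F,m)$ be a marked ideal, and let $H=V(x)$ be a smooth hypersurface through $p$, transversal to $F$. Choose coordinates that include $x$, and finitely many generators $g$ of $\cJ$ near $p$. The \emph{coefficient ideal} $\cC\subset\cO_H$ is generated by the functions
\[
(\partial_x^jg|_H)^{m!/(m-j)},\qquad 0\leq j<m.
\]
\end{definition}

\begin{lemma}\label{l:coef}
\begin{enumerate}
\item Near $p$, $\supp(\cC,m!)=H\cap\supp(\cJ,m)$.
\item Let $Z\subset\supp(\cJ,m)$ be defined by $x$ and some of the other chosen coordinates. Let $p'$ be a point over $p$ on the strict transform $H'=V(x/e)$. Then the transform of $(\cC,m!)$ under the blow-up $H'\to H$ is, at $p'$, a coefficient ideal of the transform of $(\cJ,m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At a point of $H$, Taylor's formula gives $\ord g=\min_j(\ord(\partial_x^jg|_H)+j)$.

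(2) In the coordinates at $p'$ we have $\partial_{x/e}=e\partial_x$, and $\partial_xe=0$. Therefore $\partial_{x/e}^j(e^{-m}g)=e^{-(m-j)}\partial_x^jg$.
\end{proof}

\subsection{Test valuations}

Let $A=\widehat\cO_{X,p}$. We regard $A$ as an abstract ring, equipped with the principal ideals of the members of a boundary $F$. A \emph{valuation} is a map $v:A\to[0,\infty]$, infinite exactly at $0$, with $v(fg)=v(f)+v(g)$ and $v(f+g)\geq\min(v(f),v(g))$. The value of an ideal is the least value of its elements.

\begin{definition}
A valuation $v$ is a \emph{test valuation} for $F$ if
\begin{equation}\label{e:test}
v(\partial f)\geq v(f)-1
\end{equation}
for all $f\in A$ and all derivations $\partial:A\to A$, not necessarily $K$-linear, that are logarithmic for $F$. Let $\cV(\cJ,F,m)$ be the set of test valuations for $F$ with $v(\cJ)\geq m$.
\end{definition}

By the Leibniz rule, \eqref{e:test} passes to products, and it suffices to check it on generators of each ideal $\{f\mid v(f)\geq t\}$.

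For example, give the coordinates nonnegative weights, and let $v(f)$ be the least weight of a monomial occurring in $f$. The ideals $\{v\geq t\}$ are generated by monomials. Hence \emph{this monomial valuation is a test valuation whenever the non-boundary coordinates have weight at most $1$}. The boundary coordinates may have any weights.

Let $x\in\fm\setminus(\fm^2+\mathfrak z)$. A \emph{base} for $x$ is a subring $B=\kappa[[y_2,\dots,y_n]]$, where $\kappa$ is any coefficient field of $A$ and $x,y_2,\dots,y_n$ is a regular system of parameters containing equations of the members of $F$ through $p$. Then $A=B[[x]]$ and $B\cong A/(x)$. A valuation $w$ on $B$ has the Gauss extension
\[
w_x\Big(\sum f_jx^j\Big)=\min_j\big(w(f_j)+j\big),\qquad f_j\in B,
\]
which is a valuation on $A$. The ideal $\{w_x\geq t\}$ is generated by its elements of the form $hx^j$ with $h\in B$. In particular, $w_x$ is the smallest extension of $w$ that takes a value $\geq1$ at $x$.

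\begin{lemma}\label{l:lift}
Let $w$ be a test valuation on $A/(x)$ for the restriction of $F$. Then $w_x$ is a test valuation for $F$, and it does not depend on the base.
\end{lemma}

\begin{proof}
Let $\partial$ be logarithmic. For $h\in B$ write $\partial h=\sum(\partial_jh)x^j$ with $\partial_jh\in B$. Each $\partial_j$ is a logarithmic derivation of $B$, so \eqref{e:test} holds for $h$. It holds for $x$ because $w_x(x)=1$. Hence it holds for all $hx^j$, and so on all of $A$.

Let $f=\sum f_j^*x^j$ be the expansion over a second base, and let $\partial$ be differentiation in $x$ over that base. It is logarithmic, and $j!f_j^*\equiv\partial^jf$ modulo $x$. Thus
\[
w(f_j^*)\geq w_x(\partial^jf)\geq w_x(f)-j.
\]
So the second extension is at least the first. By symmetry they are equal.
\end{proof}

Coefficient ideals make sense for ideals of $A$, using any base and any generators. For every such coefficient ideal $\cC$ of $\cJ$ on $V(x)$, and every test valuation $w$ on $A/(x)$, the definitions give
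\begin{equation}\label{e:coef}
w(\cC)\geq m!\iff w_x\in\cV(\cJ,F,m).
\end{equation}

\begin{lemma}[Comparison Lemma]\label{l:comp}
Suppose that $\cV(\cJ,F,m)=\cV(\cJ^*,F,m)=\cW$. Let $x,x^*\in\fm\setminus(\fm^2+\mathfrak z)$ satisfy $v(x)\geq1$ and $v(x^*)\geq1$ for all $v\in\cW$. Let $\cC\subset A/(x)$ and $\cC^*\subset A/(x^*)$ be coefficient ideals of $\cJ$ and $\cJ^*$. Then there is an isomorphism $A/(x)\cong A/(x^*)$ that preserves each member of $F$ and identifies $\cV(\cC,F,m!)$ with $\cV(\cC^*,F,m!)$.
\end{lemma}

\begin{proof}
Choose a hyperplane in $\fm/(\fm^2+\mathfrak z)$ containing neither $x$ nor $x^*$. Lifts of a basis of it, together with the equations of $F$, give a common base $B$ for $x$ and $x^*$. We use the isomorphism $A/(x)\cong B\cong A/(x^*)$. By Lemma \ref{l:lift}, both $w_x$ and $w_{x^*}$ can be computed over $B$. By \eqref{e:coef} and symmetry, it suffices to show, for a test valuation $w$ on $B$, that $w_x\in\cW$ implies $w_{x^*}\in\cW$.

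Write $x^*=h+ux$, where $h\in B$ and $u$ is a unit of $A$. If $w_x\in\cW$, then $w(h)\geq w_x(x^*)\geq1$. Therefore
\[
w_{x^*}(x)=w_{x^*}(x^*-h)\geq1.
\]
By the minimality of $w_x$ we get $w_{x^*}\geq w_x$, and so $w_{x^*}\in\cW$.
\end{proof}

\section{Resolution algorithm}

\subsection{The invariant}

A \emph{word} is a finite sequence in $\mathbf N\cup\{3/2,\infty\}$, where $0\in\mathbf N$. Words are ordered lexicographically, and those of bounded length are well ordered. From now on each member of a boundary carries a word, its \emph{label}, which passes unchanged to its strict transforms.

Let $(X,\cI,E,\mu)$ be a marked ideal and $p$ a point of its support. If $\cI_p\neq0$, write near $p$
\[
\cI=\cM\cN,\qquad \cM=\Big(\prod_{D_i\ni p}z_i^{a_i}\Big),\qquad b=b(p)=\ord_p\cN,
\]
where no $z_i$ divides $\cN$. We define a word $\inv(p)$ by induction on $\dim X$.

\medskip\noindent
\textbf{Case 0: $\cI_p=0$.} Put $\inv(p)=(\infty)$. This is the only case in dimension zero.

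\medskip\noindent
\textbf{Case 1: either $b=0$, or $\mu=b=1$ and $\cM\neq(1)$.} Here $\sum a_i\geq\mu$. List the pairs $(a_i,i)$ with $p\in D_i$ in decreasing lexicographic order, and stop as soon as $a_{i_1}+\dots+a_{i_k}\geq\mu$. Put
\[
\inv(p)=(\epsilon,a_{i_1},i_1,\dots,a_{i_k},i_k),\qquad
\epsilon=\begin{cases}0&\text{if }\mu>1,\\ 3/2&\text{if }\mu=1.\end{cases}
\]

\noindent
\textbf{Case 2: all other points.} Call a divisor $D_i\ni p$ \emph{new} if its label begins with $b$, and \emph{old} otherwise. Let $F$ be the family of new divisors and $s=s(p)$ the number of old ones. Form the \emph{companion ideal}
\[
\cJ=\cI^b+\cN^\mu+(z_i^m\mid D_i\text{ old}),\qquad m=\mu b.
\]
Choose a tangent direction $x$ of $(\cN,F)$ and a coefficient ideal $\cC$ of $(X,\cJ,F,m)$ on $H=V(x)$. The \emph{derived marked ideal} is $(H,\cC,F|_H,m!)$, with labels changed as follows: a label of the form $(b,s,\lambda)$ becomes $\lambda$, and any other label becomes $(\infty)$. Its support contains $p$ by Lemma \ref{l:coef}. Writing $\inv_H$ for its invariant, put
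\[
\inv(p)=(b,s,\inv_H(p)).
\]
If there is no tangent direction, or if $\inv_H(p)$ is undefined, then $\inv(p)$ is \emph{undefined}. We shall see that this never happens during the algorithm.

\medskip
The word $\inv(p)$ has length at most $2\dim X+1$. Its first entry ($\infty$, $\epsilon$ or $b$) makes sense even when the whole word is undefined.

\begin{remark}
The sum $\cI^b+\cN^\mu$ is the form of the companion ideal used in \cite{Ko}. The clause $\mu=b=1$ and the value $3/2$ are taken from the proof of the Bravo--Villamayor theorem in \cite{Wl}. Their only purpose is Lemma \ref{l:tau}.
\end{remark}

\subsection{Independence of choices}

\begin{proposition}\label{p:inv}
Let $p$ and $p^*$ lie in the supports of $(X,\cI,E,\mu)$ and $(X^*,\cI^*,E^*,\mu)$. Suppose that a ring isomorphism $\widehat\cO_{X,p}\cong\widehat\cO_{X^*,p^*}$ matches the boundary divisors through the two points, with their indices and labels, and identifies $\cV(\cI,E,\mu)$ with $\cV(\cI^*,E^*,\mu)$. Then, whatever choices are made, $\inv(p)$ and $\inv(p^*)$ are equal or both undefined. In particular, $\inv(p)$ does not depend on the choices.
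\end{proposition}

\begin{proof}
We use induction on the dimension. Identify the two rings, and call the common set of valuations $\cV$.

If $v\in\cV$ and $0<c\leq1$, then $cv$ is a test valuation. So $cv(\cI)\geq\mu$ if and only if $cv(\cI^*)\geq\mu$. Since both inequalities hold for $c=1$, it follows that
\[
v(\cI)=v(\cI^*)\qquad\text{for all }v\in\cV.
\]
This applies to $v=\ord_p$, which settles Case 0. Suppose now that the ideals are nonzero. Every positive multiple of the order along $D_i$ is a test valuation. So $ca_i\geq\mu$ if and only if $ca_i^*\geq\mu$, for all $c>0$, and hence $a_i=a_i^*$. Consequently $\cM=\cM^*$ and
\begin{equation}\label{e:N}
v(\cN)=v(\cN^*)\qquad\text{for all }v\in\cV.
\end{equation}
In particular $b=b^*$. The two points therefore fall under the same case, and Case 1 is settled.

In Case 2 they have the same $F$, $s$ and $m$. Let $v$ be the monomial valuation with weight $2$ on the equations of the new divisors and weight $1$ on the other coordinates. It lies in $\cV$. By Lemma \ref{l:exist}, a tangent direction exists exactly when $v(\cN)=b$. So it exists on both sides or on neither.

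Suppose that tangent directions $x$ and $x^*$ have been chosen. A test valuation for $F$ is also one for $E$. Hence $\cV(\cJ,F,m)$ consists of the test valuations $v$ for $F$ such that
\[
v\in\cV,\qquad v(\cN)\geq b,\qquad v(z_i)\geq1\ \text{ for all old }D_i.
\]
By \eqref{e:N}, this set equals $\cV(\cJ^*,F,m)$. For any $v$ in it, \eqref{e:test} gives $v(x)\geq v(\cN)-(b-1)\geq1$, and likewise $v(x^*)\geq1$. By Lemma \ref{l:comp}, the derived marked ideals satisfy the hypothesis of the proposition, and induction applies.
\end{proof}

\subsection{The effect of one blow-up}

A point $p$ of the support is \emph{good} if $\inv(p)$ is defined and is at most the label of every boundary divisor through $p$.

\begin{lemma}\label{l:restart}
Let $q$ be a point of the support, and let $\omega$ be a word that is at most the label of every boundary divisor through $q$. Then $\inv(q)$ is defined and $\inv(q)<\omega$ in each of the following situations:
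\begin{enumerate}
\item the first entry at $q$ is smaller than the first entry of $\omega$;
\item $q$ is in Case 2 and has a tangent direction, and $\omega=(b(q),s,\dots)$ with $s(q)<s$.
\end{enumerate}
In particular, if the boundary is empty, then all points of the support are good.
\end{lemma}

\begin{proof}
We need only show that $\inv(q)$ is defined, and only in Case 2. In situation (1) no divisor is new, so a tangent direction exists by Lemma \ref{l:exist}. In both situations no label begins with $(b(q),s(q))$, so all labels on $H$ are $(\infty)$. On $H$, either Case 0 holds, or situation (1) holds with $\omega=(\infty)$. We conclude by induction on the dimension. The same alternative gives the last assertion.
\end{proof}

\begin{proposition}\label{p:drop}
Let $p$ be a good point and $\omega=\inv(p)$. After replacing $X$ by a neighborhood of $p$, the following hold.
\begin{enumerate}
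\item The invariant is defined and at most $\omega$ on the support. The set $Z=\{\inv=\omega\}$ is a smooth closed subvariety having snc with $E$.
\item Blow up $Z$, and give the exceptional divisor the label $\omega$. At every point $p'$ over $p$ in the support of the transform, $\inv(p')$ is defined and $\inv(p')<\omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\dim X$. Shrink $X$ so that it is irreducible and all members of $E$ are irreducible and pass through $p$, discarding empty members. All labels on $X$ and on $X'$ are then at least $\omega$, so the hypothesis on labels in Lemma \ref{l:restart} holds everywhere.

In Case 0 we have $Z=X$ and $X'=\emptyset$. In the other cases, shrink $X$ further so that $\cI=\cM\cN$ is the factorization at every point and $\ord\cN\leq b$ everywhere. Below, $q$ denotes a point of the support in $X$.

\medskip\noindent
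\textbf{Case 1.} Put $Z=D_{i_1}\cap\dots\cap D_{i_k}$. It lies in the support, and $\inv=\omega$ on it. Let $t$ be either a point $q\notin Z$ or a point $p'$ as in (2). We show that $\inv(t)<\omega$, which proves both assertions.

Either $\cN=(1)$, or else $\mu=k=1$ and the blow-up is an isomorphism. In both cases $b(t)\leq b$. If $t$ is in Case 2, then $\mu=b(t)=1$, and Lemma \ref{l:restart}(1) applies because $1<3/2$.

Suppose that $t$ is in Case 1. At least one of $D_{i_1},\dots,D_{i_k}$, or of their strict transforms, misses $t$. Let $D_{i_l}$ be the first. The exceptional divisor has exponent
\[
a_{i_1}+\dots+a_{i_k}-\mu<a_{i_k},
\]
and the other exponents are unchanged. So the list at $t$ starts with the same $l-1$ pairs as the list at $p$. Their exponents sum to less than $\mu$, so the list continues, and its next pair is smaller than $(a_{i_l},i_l)$.

\medskip\noindent
\textbf{Case 2, assertion (1).} We first note:
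\begin{itemize}
\item[$(*)$] If $b(q)<b$, the first entry at $q$ is less than $b$. If $b(q)=b$, then $q$ is in Case 2.
\end{itemize}
This is immediate unless $\mu=b=1$. In that case $\cM=(1)$, so $b(q)=1$ and $q$ is in Case 2.

If $b(q)=b$, then the new divisors at $q$ are the members of $F$ through $q$, the function $x$ is a tangent direction at $q$, and $s(q)\leq s$. By Lemma \ref{l:restart}, $\inv(q)<\omega$ unless $(b(q),s(q))=(b,s)$. The points with these two values form $\supp(\cJ,m)$. They lie on $H$, so by Lemma \ref{l:coef}(1) they form $\supp(\cC,m!)$. At each of them the choices made at $p$ remain valid, and
\begin{equation}\label{e:rec}
\inv(q)=(b,s,\inv_H(q)).
\end{equation}
By the rule for labels, $p$ is good for the derived marked ideal. Induction shows that $\inv\leq\omega$, and that $Z$ is smooth, closed and has snc with $F|_H$. Since $Z\subset\supp(\cJ,m)$ lies in every old divisor, it has snc with $E$.

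\medskip\noindent
\textbf{Case 2, assertion (2).} Keep $x$, and choose the remaining coordinates for $F$ so that $Z$ is defined by $x$ and some of them. Recompute $\cC$ in these coordinates. By Proposition \ref{p:inv} and \eqref{e:rec}, this does not change $\inv_H$.

The transform of $\cI$ is $\cI'=\cM'\cN'$, where
\[
\cM'=e^{b-\mu}\sigma^*\cM,\qquad \cN'=e^{-b}\sigma^*\cN.
\]
The ideal $\cN'$ is not divisible by $e$, because $\cN$ has order exactly $b$ along $Z$. It does not vanish on the strict transform of any $D_i$, because $\cN$ does not vanish on $D_i$. So this is the factorization at $p'$.

By Lemma \ref{l:gir}, $b(p')\leq b$. Statement $(*)$ also holds for $p'$, since $\cM'=(1)$ when $\mu=b=1$. If $b(p')=b$, then the exceptional divisor is new. The new divisors at $p'$ are then the members of $F'$ through $p'$, we have $s(p')\leq s$, and $x/e$ is a tangent direction by Lemma \ref{l:gir}. By Lemma \ref{l:restart}, we may assume that $(b(p'),s(p'))=(b,s)$.

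Now $p'$ lies on $H'=V(x/e)$ and on the strict transforms of all old divisors. Its companion ideal is
\[
(\cI')^b+(\cN')^\mu+\big((z_i/e)^m\mid D_i\text{ old}\big)=e^{-m}\sigma^*\cJ.
\]
By Lemma \ref{l:coef}(2), we may take as derived marked ideal at $p'$ the transform of the one at $p$. In it the exceptional divisor has the label $\inv_H(p)$. By induction,
\[
\inv(p')=(b,s,\inv_{H'}(p'))<(b,s,\inv_H(p))=\omega.\qedhere
\]
\end{proof}

\subsection{Summary of the algorithm}\label{s:alg}

Start with $(X,\cI,\emptyset,\mu)$, and repeat the following step while the support is nonempty.
\begin{quote}
\emph{Blow up the locus where $\inv$ takes its largest value $\omega$, pass to the transform, and label the exceptional divisor $\omega$.}
\end{quote}

Initially all points of the support are good, by Lemma \ref{l:restart}. Suppose this holds at some stage. Finitely many of the neighborhoods in Proposition \ref{p:drop} cover the support. So the largest value $\omega$ exists, and its locus is closed, smooth and has snc with the boundary. After the blow-up, nothing changes away from the exceptional divisor. At a point on it, the invariant is less than $\omega$, while the labels of the divisors through the point are at least $\omega$. Hence all points are again good, and the largest value has dropped. Words of bounded length are well ordered, so \emph{the support is empty after finitely many steps}.

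\subsection{The Whitney umbrella}

Take $\cI=(x^2-y^2z)$ and $\mu=1$. At the origin, the successive derived marked ideals are $(y^2z,2)$, $(z^{720},720)$ and zero. So the invariant is $(2,0,3,0,720,0,\infty)$, and we blow up the origin.

At the origin of the $z$-chart the strict transform has the same equation, but $z=0$ is now a boundary divisor. On $x=0$ we have $\cN=(y^2)$, and this divisor is old because its label there begins with $3$. The invariant is $(2,0,2,1,24,0,\infty)$, and we blow up this point.

The equation recurs once more. This time the label of $z=0$ on $x=0$ begins with $2$, so the divisor is new. The invariant is $(2,0,2,0,\infty)$, and its level set near the point is the double line.

\section{Conclusion of the resolution algorithm}

From now on $\mu=1$. We write $(1,0)^c$ for the pair $1,0$ repeated $c$ times.

\subsection{Commutativity with smooth morphisms and isomorphisms}\label{s:smooth}

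Let $\phi:X^*\to X$ be smooth, and pull back a marked ideal together with its indices and labels. Coordinates at $\phi(p)$ extend to coordinates at $p$. So the $a_i$, $b$ and $s$ are preserved, and tangent directions and coefficient ideals pull back to tangent directions and coefficient ideals. By induction on $\dim X$, we get $\inv(p)=\inv(\phi(p))$.

Hence the preimage of each center is either empty or the next center on $X^*$. Omitting empty centers renumbers the exceptional divisors monotonically. This changes no center, since indices are compared only with other indices. Thus (C1) holds.

An isomorphism of schemes induces isomorphisms of complete local rings. So (C3) follows from Proposition \ref{p:inv}, applied at each step.

\subsection{Commutativity with embeddings of ambient varieties}\label{s:emb}

Let $X\subset X^+$ be a closed embedding of codimension $c$, transversal to a boundary $E^+$, and let $E=E^+|_X$. Let $\cI^+$ be the preimage of $\cI$. Suppose that a divisor with label $\lambda$ on $X$ has label $((1,0)^c,\lambda)$ on $X^+$. The two supports coincide, and
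\begin{equation}\label{e:emb}
\inv_{X^+}=((1,0)^c,\inv_X).
\end{equation}
Indeed, the question is local, so it suffices to treat $X=V(x)$. Since $x\in\cI^+$, we have $\cM=(1)$ and $b=1$. All divisors are new, $\cJ=\cI^+$, and $x$ is a tangent direction. The derived marked ideal is $(X,\cI,E,1)$.

By \eqref{e:emb}, the centers on $X$ and $X^+$ agree. The hypotheses persist after the blow-up. To see this, take coordinates in which $X=V(x_1,\dots,x_c)$ and the center is also defined by coordinates. The functions $x_l/e$ define the strict transform of $X$ and belong to the transform of $\cI^+$. The labels of the exceptional divisors correspond by \eqref{e:emb}. Thus (C2) holds.

\subsection{Principalization}

Apply the algorithm to $(X,\cI,\emptyset,1)$. The final transform has empty support, so it is the unit ideal. It was obtained from $\sigma^{r*}\cI$ by dividing by equations of exceptional divisors. Together with \S\S\ref{s:smooth}--\ref{s:emb}, this proves Theorem \ref{t:1}. \qed

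\subsection{Embedded desingularization}

As in \cite{EV1,BV,Wl}, we principalize $\cI_Y$ but refrain from blowing up the components of $Y$. Put $\tau_c=((1,0)^c,\infty)$ for $c\geq0$.

\begin{lemma}\label{l:tau}
If $\inv(p)=\tau_c$ for $(X,\cI,E,1)$, then near $p$ the subscheme $V(\cI)$ is smooth and transversal to $E$, and $\inv=\tau_c$ along it.
\end{lemma}

\begin{proof}
If $c=0$, then $\cI=0$ near $p$. If $c>0$, we are in Case 2 with $\mu=b=1$. So $\cM=(1)$, and the tangent direction $x$ belongs to $\cI$. As $s=0$, all divisors through $p$ are new and $\cC=\cI|_H$. Hence $V(\cI)=V(\cC)$ as schemes, and $\inv=(1,0,\inv_H)$ along this subscheme near $p$. We conclude by induction on $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:2}]
Start with $(X,\cI_Y,\emptyset,1)$. At each stage let $S$ be the set of points of the support where the invariant is none of the $\tau_c$. It is closed by Lemma \ref{l:tau}. Run the algorithm, taking for $\omega$ the largest value of $\inv$ on $S$. Exactly as in \S\ref{s:alg}, the centers are closed, smooth and have snc with the boundary, all points remain good, and $\omega$ decreases. So $S$ is empty after finitely many steps. The arguments of \S\S\ref{s:smooth}--\ref{s:emb} show that this sequence is canonical, because \eqref{e:emb} matches $\tau_d$ with $\tau_{c+d}$.

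By \eqref{e:emb}, applied to the zero ideal on $\Reg(Y)$, the initial invariant at each point of $\Reg(Y)$ is some $\tau_c$. Such a point is not in the center, so it keeps its invariant at the next stage. This gives (1).

Let $\cI_r$ be the final transform. By Lemma \ref{l:tau}, $V(\cI_r)$ is smooth and transversal to $E_r$, so it has no component inside $E_r$. Outside $E_r$ it coincides with the preimage of $Y$. Therefore $\cI_r=\cI_{\widetilde Y}$, which gives (2) and (3).
\end{proof}

\subsection{Desingularization}

The passage to abstract varieties is the standard one; compare \cite{Wl,Ko}.

\begin{proof}[Proof of Theorem \ref{t:3}]
For affine $Y$, choose a closed embedding in an affine ambient variety, and take $\widetilde Y\to Y$ from Theorem \ref{t:2}. The preimage of $\Reg(Y)$ is dense in $\widetilde Y$. So there is at most one $Y$-isomorphism between two such resolutions, and its existence can be checked locally on $Y$.

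\emph{Independence of the embedding.} By (C2), it suffices to compare embeddings in $\bA^{k}$ and $\bA^{l}$. Extend $Y\to\bA^l$ to a morphism $\bA^k\to\bA^l$. Its graph embeds $\bA^k$ in $\bA^{k+l}$ and induces the diagonal embedding of $Y$. The same can be done with the factors exchanged. By (C2), all three embeddings give the same $\widetilde Y$.

\emph{Smooth morphisms.} Let $Y\subset X$ be affine and $Y^*\to Y$ smooth. Locally, $Y^*$ is defined in an open subset of $Y\times\bA^k$ by equations with an invertible maximal Jacobian minor. Lifting the equations to $X\times\bA^k$ and shrinking gives a smooth morphism $X^*\to X$ with $Y^*=Y\times_XX^*$. By (C1), $\widetilde{Y^*}=Y^*\times_Y\widetilde Y$. In particular this holds for open embeddings. So the resolutions of the affine open subsets of any variety glue, and the formula holds in general.

\emph{Arbitrary isomorphisms.} It suffices to lift an isomorphism of schemes $g:U\to U^*$ between connected affine varieties. The elements of $\Gamma(U,\cO)$ that are algebraic over $K$ form a field $L$. It is finite over $K$, since it embeds in a residue field. Any other element $f$ defines a map $U\to\bA^1$ with cofinite image, so $f-n$ is a nonzero nonunit for some integer $n$. Thus $L$ is the largest subfield of $\Gamma(U,\cO)$, and $g$ identifies it with the corresponding field $L^*$. Matching sets of generators give closed embeddings $U\subset\bA^k_L$ and $U^*\subset\bA^k_{L^*}$ in ambient varieties over $K$, and $g$ extends to an isomorphism between these ambient varieties. By (C3), $g$ lifts.

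Lifts are unique, so they respect composition and abstract group actions lift. Actions of algebraic groups lift by the formula for smooth morphisms.
\end{proof}

\end{document}
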